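\documentclass[a4paper,11pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\mcal}[1]{\mathcal{#1}}
\newcommand{\Wg}{\mathrm{Wg}}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\E}{\mathbb{E}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}[section]

\title{\bfseries On a cancellation-free formula for\\ orthogonal Weingarten functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Collins and Matsumoto wrote the orthogonal Weingarten function as a signed sum of zonal spherical functions.
We give an explicit finite formula in which all terms have the same sign.
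It integrates polynomials of every degree $2n$ in every dimension $d$.
It also extends to integrals against an arbitrary minor, and hence to $SO(d)$.
We deduce uniform estimates for the orthogonal and unitary Weingarten functions in the whole range $d\ge n$, and we prove the conjecture of Collins and Matsumoto on the full cycle.
\end{abstract}

\section{Introduction}

Weingarten calculus \cite{W,C,CS} reduces the Haar integral of a monomial of degree $2n$ on $O(d)$ to the values of one function $\Wg^O(\mu,d)$, where $\mu$ is a partition of $n$.
The main theorem of Collins and Matsumoto \cite{CM09} evaluates this function as a Fourier-type sum over the partitions of $n$.
Each term is of order $d^{-n}$, while the sum is of order $d^{-2n+\ell(\mu)}$.
Because of this cancellation, neither the sign nor the size of the function can be read from the formula.

Several other expressions have been found since.
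Zinn-Justin \cite{Z} and Matsumoto \cite{M} used Jucys--Murphy elements.
Bonzom, Chapuy and Do{\l}\k{e}ga \cite{BCD} obtained an expansion in ordinary characters of $S_n$, which is again signed.
The path expansions of \cite{MN,CM17} are infinite series in $1/d$. They diverge when $d$ is small compared with $n$, and they alternate in the orthogonal case.
A recursion on the dimension for the unitary group is given in \cite{CM25}.
The best uniform estimates known to us are those of Nissim \cite{N}, which improve on \cite{CM17}.
They require $d\ge Cn^{3/2}$, or $d\geq Cn^{5/4}$ for a weaker logarithmic bound in the unitary case.
The range $n=o(d)$ is left there as an open problem.

In this paper we remove the cancellations, for all $n$ and $d$.
The key is to enlarge the problem by inserting a minor of the matrix in the integrand.
Integration by parts then gives a closed recursion, which lowers the degree by one and can be solved explicitly.

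Integration by parts on a compact group is a classical tool, and inverting an Euler-type operator degree by degree is familiar in Dunkl theory \cite{MY}.
The shape of our formula was suggested by expanding traces of powers of the random hard-edge kernel of Ram\'irez and Rider \cite{RR}.
Proposition \ref{prop:prob} is in the spirit of the soft-edge formulas of Gorin and Shkolnikov \cite{GS}.
The proofs below do not rely on these three papers.

The paper is arranged as follows.
Section \ref{sec:rem} fixes the notation.
The main result is stated in Section \ref{sec:new} and proved in Section \ref{sec:proof}.
As an application, Section \ref{sec:est} gives estimates for all $d\ge n$.
In Section \ref{sec:cycle} we evaluate the full cycle and prove the conjecture of \cite{CM09}.
Section \ref{sec:table} contains a table.
The symplectic group is not treated.

\section{Weingarten matrices for orthogonal and unitary groups}
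\label{sec:rem}

Write $[N]=\{1,\dots,N\}$, and let $\mcal M(2n)$ be the set of pair partitions of $[2n]$.
For $\mf m,\mf n\in\mcal M(2n)$, let $\Gamma(\mf m,\mf n)$ be the multigraph whose edges are the pairs of $\mf m$ and those of $\mf n$.
It is a union of $\mathrm{loop}(\mf m,\mf n)$ loops, of lengths $2\mu_1\ge2\mu_2\ge\cdots$.
The partition $\mu\vdash n$ is the \emph{coset type} of $(\mf m,\mf n)$.
The Weingarten matrix $\Wg^{O(d)}$ is the Moore--Penrose inverse of the Gram matrix $G=(d^{\mathrm{loop}(\mf m,\mf n)})$.
With $\delta_{\mf m}(\mathbf i)=\prod_{\{s,s'\}\in\mf m}\delta_{i_s,i_{s'}}$, the integration formula of \cite{CS} reads
\begin{equation}\label{eq:CS}
\int_{O(d)}g_{i_1j_1}\cdots g_{i_{2n}j_{2n}}\,dg=\sum_{\mf m,\mf n}\Wg^{O(d)}(\mf m,\mf n)\,\delta_{\mf m}(\mathbf i)\,\delta_{\mf n}(\mathbf j).
\end{equation}

\begin{thm}[{\cite[Theorem 3.1]{CM09}}]\label{thm:CM}
If $(\mf m,\mf n)$ has coset type $\mu\vdash n$, then
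\[
\Wg^{O(d)}(\mf m,\mf n)=\frac{2^nn!}{(2n)!}\sum_{\lambda\vdash n,\ \ell(\lambda)\le d}\frac{f^{2\lambda}\,\omega^\lambda_\mu}{\prod_{(i,j)\in\lambda}(d+2j-i-1)} .
\]
Here $f^{2\lambda}$ is the dimension of the irreducible $S_{2n}$-module indexed by $2\lambda$, and $\omega^\lambda$ is the zonal spherical function of the pair $(S_{2n},S_2\wr S_n)$.
\end{thm}

For $d\ge n$ the matrix $G$ is invertible, and the right-hand side is a rational function of $d$, denoted by $\Wg^O(\mu,d)$.

For $U(d)$, the last $n$ factors in \eqref{eq:CS} are conjugated.
The set $\mcal M(2n)$ is replaced by the subset $\mcal M(2n)^U$ of pairings that match $[n]$ with its complement, and $G$ by the corresponding submatrix \cite{CS}.
For $d\ge n$ one obtains rational functions $\Wg^U(\mu,d)$, whose poles lie in $[1-n,n-1]$.

For both groups, the leading term as $d\to\infty$ is $\mathrm{Moeb}(\mu)\,d^{-2n+\ell(\mu)}$, where
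\[
\mathrm{Moeb}(\mu)=(-1)^{n-\ell(\mu)}\prod_i\Cat_{\mu_i-1},\qquad \Cat_r=\frac{1}{r+1}\binom{2r}{r}.
\]

\section{A cancellation-free expression}
\label{sec:new}

Let $\mcal M(N,k)$ be the set of partitions of $[N]$ into $k$ singletons and $n=(N-k)/2$ pairs.
It is empty unless $n$ is a nonnegative integer, and $\mcal M(2n,0)=\mcal M(2n)$.
If $\mf m$ has singletons $s_1<\dots<s_k$ and $\mathbf a\in[d]^k$, put
\[
\delta_{\mf m}(\mathbf i;\mathbf a)=\det\bigl(\delta_{i_{s_p},a_q}\bigr)_{p,q=1}^k\prod_{\{s,s'\}\in\mf m}\delta_{i_s,i_{s'}} .
\]

Let $\pi=(\pi_1,\dots,\pi_N)$ be an ordering of $[N]$.
In each pair of $\mf m$, the point that comes later in $\pi$ is called a \emph{closer}.
All other points, including the singletons, are \emph{openers}.
We call $\pi$ \emph{admissible} for $(\mf m,\mf n)$ if $\mf m$ and $\mf n$ have the same closers.
In that case, let $c_t$ be the number of closers among $\pi_1,\dots,\pi_t$, and define the \emph{heights} $h_t=t-2c_t$.
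They form a nonnegative path with steps $\pm1$ from $h_0=0$ to $h_N=k$.
Let $\mcal A_d(\mf m,\mf n)$ be the set of admissible orderings with $h_t\le d$ for all $t$.

The graph $\Gamma(\mf m,\mf n)$ now consists of loops and of $k$ paths, where an isolated point counts as a path.
Suppose that an admissible ordering exists.
Then openers and closers alternate along each path, and both ends are openers.
Hence each path joins a singleton of $\mf m$, say the $p$-th, to a singleton of $\mf n$, say the $\kappa(p)$-th.
This defines $\kappa\in S_k$, and we put
$\sgn(\mf m,\mf n)=(-1)^{n-\mathrm{loop}(\mf m,\mf n)}\,\sgn(\kappa)$.

Our main result is the following.

\begin{thm}\label{thm:main}
Let $d\ge1$, $N\ge0$ and $0\le k\le d$. For $\mf m,\mf n\in\mcal M(N,k)$ put
\begin{equation}\label{eq:W}
W_k(\mf m,\mf n)=\sgn(\mf m,\mf n)\sum_{\pi\in\mcal A_d(\mf m,\mf n)}\ \prod_{t=1}^{N}\frac1{t+h_t(d-h_t)},
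\end{equation}
an empty sum being zero.
\begin{itemize}
\item[(i)] For all $\mathbf a,\mathbf b\in[d]^k$ and $\mathbf i,\mathbf j\in[d]^N$,
\[
\int_{O(d)}\det(g_{a_pb_q})_{p,q=1}^k\;g_{i_1j_1}\cdots g_{i_Nj_N}\,dg
=\sum_{\mf m,\mf n}W_k(\mf m,\mf n)\,\delta_{\mf m}(\mathbf i;\mathbf a)\,\delta_{\mf n}(\mathbf j;\mathbf b).
\]
\item[(ii)] For $k=0$ and $N=2n$ we have $GW_0G=G$.
In particular $W_0=\Wg^{O(d)}$ when $d\ge n$.
For every $d$ we have $\Wg^{O(d)}=\Pi W_0\Pi$, where $\Pi$ is the orthogonal projection onto the image of $G$.
\end{itemize}
\end{thm}

Every factor of the product in \eqref{eq:W} is positive.
The cutoff $h_t\le d$ plays the role of the cutoff $\ell(\lambda)\le d$ in Theorem \ref{thm:CM}.
For $d<n$, the matrix $W_0$ is in general not the Moore--Penrose inverse, but by (i) it computes the same integrals.

\begin{example}
Let $k=0$, $n=2$ and $d\ge2$.
The heights $(1,0,1,0)$ have weight $\frac1{8d(d+2)}$, and the heights $(1,2,1,0)$ have weight $\frac1{8d(d-1)(d+2)}$.
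For $\mf m=\mf n$ they occur $8$ and $16$ times.
For $\mf m\ne\mf n$ they occur $0$ and $8$ times.
Thus
\[
\Wg^O((1,1),d)=\frac1{d(d+2)}+\frac2{d(d-1)(d+2)},\qquad
\Wg^O((2),d)=\frac{-1}{d(d-1)(d+2)} .
\]
\end{example}

\begin{example}
Let $k=0$, $n=3$ and $d=2$, so that $G$ is singular.
Each ordering has weight $1/2304$.
The set $\mcal A_2$ has $432$, $96$ and $24$ elements for the types $(1^3)$, $(2,1)$ and $(3)$.
Summing all entries of $W_0$ gives
\[
\int_{O(2)}g_{11}^6\,dg=\frac{15\,(432-6\cdot96+8\cdot24)}{2304}=\frac5{16},
\]
which is the mean value of $\cos^6$.
\end{example}

The Haar measure of $SO(d)$ is $(1+\det g)\,dg$, so the cases $k=0$ and $k=d$ combine as follows.

\begin{cor}
With $\mathbf e=(1,\dots,d)$, and for every $N$,
\[
\int_{SO(d)}\prod_{s=1}^Ng_{i_sj_s}\,dg=\sum_{\mf m,\mf n\in\mcal M(N,0)}W_0(\mf m,\mf n)\delta_{\mf m}(\mathbf i)\delta_{\mf n}(\mathbf j)
+\sum_{\mf m,\mf n\in\mcal M(N,d)}W_d(\mf m,\mf n)\delta_{\mf m}(\mathbf i;\mathbf e)\delta_{\mf n}(\mathbf j;\mathbf e).
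\]
\end{cor}

There is a parallel statement for the unitary group.

\begin{thm}\label{thm:U}
Let $d,n\ge1$. For $\mf m,\mf n\in\mcal M(2n)^U$ put
\[
W^U(\mf m,\mf n)=(-1)^{n-\mathrm{loop}(\mf m,\mf n)}\sum_\pi\prod_{t=1}^{2n}\frac1{h_t(d+1-h_t)+c_t},
\]
where $\pi$ runs over the elements of $\mcal A_d(\mf m,\mf n)$ whose set of closers is $[n]$.
Then the unitary integration formula holds with $W^U$ in place of the Weingarten matrix.
The two matrices are equal when $d\ge n$.
\end{thm}

For $d\ge n$ the two theorems can be written as one.
Put $\alpha=2$ for $O(d)$ and $\alpha=1$ for $U(d)$.
Take a union of loops of lengths $2\mu_1,2\mu_2,\dots$, and in each loop declare every second point a closer.
Let $\mcal A(\mu)$ be the set of orderings in which each closer comes after its neighbours.
In the orthogonal case each loop allows two such declarations, and they contribute equally by symmetry.
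Since $t+h_t(d-h_t)=h_t(d+1-h_t)+2c_t$, we obtain
\begin{equation}\label{eq:both}
(-1)^{n-\ell(\mu)}\Wg(\mu,d)=\alpha^{\ell(\mu)}\sum_{\pi\in\mcal A(\mu)}\ \prod_{t=1}^{2n}\frac1{h_t(d+1-h_t)+\alpha c_t}.
\end{equation}
This holds for all integers $d\ge n$, so it is an identity of rational functions.
As $h_t\le n$, the left-hand side is positive and completely monotone on the real interval $d>n-1$.

\section{Proof of Theorems \ref{thm:main} and \ref{thm:U}}
\label{sec:proof}

We work in the exterior algebra $\Lambda=\bigoplus_{h=0}^d\Lambda^h\mathbb R^d$, with its standard scalar product and its unit $\mathbf 1\in\Lambda^0$.
Let $\psi_i^+=e_i\wedge\cdot\,$, and let $\psi_i^-$ be its adjoint.
Operators of the same sign anticommute, and $\psi_i^-\psi_j^++\psi_j^+\psi_i^-=\delta_{ij}$.
The matrix unit $E_{pq}$ acts on $\Lambda$ as the derivation $\psi_p^+\psi_q^-$.
For $g\in O(d)$, acting on $\Lambda$ in the usual way, we have
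\begin{equation}\label{eq:cov}
\sum_pg_{ip}\,g\,\psi_p^{\pm}=\psi_i^\pm\,g .
\end{equation}

For $u,v\in\Lambda^h$ put $f_{u,v}(g)=\langle u,gv\rangle$.
With $e_{\mathbf a}=e_{a_1}\wedge\dots\wedge e_{a_k}$, the minor in Theorem \ref{thm:main} is $f_{e_{\mathbf a},e_{\mathbf b}}$.
Fix $\mathbf i$ and $\mathbf j$, and for $S\subset[N]$ define
\[
M_S(u,v)=\int_{O(d)}f_{u,v}(g)\prod_{s\in S}g_{i_sj_s}\,dg .
\]

\begin{lem}\label{lem:rec}
For $u,v\in\Lambda^h$,
\[
\bigl(|S|+h(d-h)\bigr)M_S(u,v)=\sum_{s\in S}\ \sum_{\epsilon=\pm}M_{S\setminus\{s\}}(\psi^\epsilon_{i_s}u,\psi^\epsilon_{j_s}v).
\]
\end{lem}

\begin{proof}
Let $L_{pq}=E_{pq}-E_{qp}$ and $X_{pq}f(g)=\frac{d}{dy}f(ge^{yL_{pq}})|_{y=0}$. Then
\[
X_{pq}f_{u,v}=f_{u,L_{pq}v},\qquad X_{pq}g_{ij}=g_{ip}\delta_{qj}-g_{iq}\delta_{pj}.
\]
For increasing $\mathbf a$, the vector $L_{pq}^2e_{\mathbf a}$ is $-e_{\mathbf a}$ if exactly one of $p,q$ occurs in $\mathbf a$, and is zero otherwise.
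So $\sum_{p<q}X_{pq}^2f_{u,v}=-h(d-h)f_{u,v}$.
By invariance of the Haar measure, every polynomial $F$ satisfies
\begin{equation}\label{eq:ibp}
h(d-h)\int f_{u,v}F\,dg=\int\sum_{p<q}(X_{pq}f_{u,v})(X_{pq}F)\,dg .
\end{equation}
On $\Lambda$ we have $L_{pj}=\psi_p^+\psi_j^-+\psi_p^-\psi_j^+-\delta_{pj}$. Together with \eqref{eq:cov}, this gives
\[
\sum_{p<q}(X_{pq}f_{u,v})(X_{pq}g_{ij})=\sum_pg_{ip}\langle u,gL_{pj}v\rangle
=f_{\psi_i^-u,\psi_j^-v}+f_{\psi_i^+u,\psi_j^+v}-g_{ij}f_{u,v}.
\]
Now take $F=\prod_{s\in S}g_{i_sj_s}$ in \eqref{eq:ibp} and use the Leibniz rule.
The last term above contributes $-|S|\,M_S(u,v)$, which we move to the left.
\end{proof}

The diagonal sign matrices have no common fixed vector in $\Lambda^h$ for $h\ge1$.
Therefore $M_\emptyset(u,v)=\langle u,\mathbf 1\rangle\langle v,\mathbf 1\rangle$.
Apply Lemma \ref{lem:rec} $N$ times, and call the successively removed points $\pi_N,\dots,\pi_1$.
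After taking adjoints, we obtain
\begin{equation}\label{eq:iter}
M_{[N]}(e_{\mathbf a},e_{\mathbf b})=\sum_{\pi,\epsilon}
\frac{\langle e_{\mathbf a},\psi^{\epsilon_N}_{i_{\pi_N}}\cdots\psi^{\epsilon_1}_{i_{\pi_1}}\mathbf 1\rangle\,
\langle e_{\mathbf b},\psi^{\epsilon_N}_{j_{\pi_N}}\cdots\psi^{\epsilon_1}_{j_{\pi_1}}\mathbf 1\rangle}
{\prod_{t=1}^N\bigl(t+h_t(d-h_t)\bigr)} .
\end{equation}
Here $\pi$ runs over all orderings of $[N]$.
The sequence $\epsilon$ runs over $\{\pm1\}^N$, subject to $h_t:=\epsilon_1+\dots+\epsilon_t\in[0,d]$ for all $t$ and $h_N=k$.

\begin{lem}\label{lem:wick}
Fix $(\pi,\epsilon)$ as in \eqref{eq:iter}, and let $C=\{\pi_t:\epsilon_t=-1\}$.
The corresponding numerator equals
\[
\sum_{\mf m,\mf n}\sgn(\mf m,\mf n)\,\delta_{\mf m}(\mathbf i;\mathbf a)\,\delta_{\mf n}(\mathbf j;\mathbf b),
\]
where $\mf m$ and $\mf n$ run over the elements of $\mcal M(N,k)$ whose set of closers for $\pi$ is $C$.
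\end{lem}

\begin{proof}
Write $\langle e_{\mathbf a},\cdot\rangle=\langle\mathbf 1,\psi^-_{a_k}\cdots\psi^-_{a_1}\,\cdot\rangle$.
The operators $\psi^-$ in the first factor are then indexed by $C\sqcup[k]$, and the operators $\psi^+$ by $[N]\setminus C$.
Move each $\psi^-$ to the right using the anticommutation relations.
The result is the fermionic Wick formula: a sum over the bijections $\beta:C\sqcup[k]\to[N]\setminus C$ that send each $\psi^-$ to a $\psi^+$ on its right.
The term of $\beta$ is the product of the corresponding Kronecker symbols times $\sgn(\beta_0^{-1}\beta)$, where the reference bijection $\beta_0$ depends only on $(\pi,\epsilon)$.

The restriction of $\beta$ to $C$ is the same thing as an $\mf m\in\mcal M(N,k)$ with closers $C$.
Let $\beta_{\mf m}$ be the extension that sends $p\in[k]$ to the $p$-th singleton of $\mf m$.
Summing over all extensions produces the determinant in $\delta_{\mf m}$.
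So the first factor is $\sum_{\mf m}\sgn(\beta_0^{-1}\beta_{\mf m})\,\delta_{\mf m}(\mathbf i;\mathbf a)$, and the second factor has the same form.

The product of the two signs is the sign of the permutation $\beta_{\mf n}^{-1}\beta_{\mf m}$ of the $n+k$ elements of $C\sqcup[k]$.
This permutation follows the edges of $\Gamma(\mf m,\mf n)$.
It has one cycle for each loop and one for each cycle of $\kappa$.
Its sign is therefore $(-1)^{n-\mathrm{loop}(\mf m,\mf n)}\sgn(\kappa)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Insert Lemma \ref{lem:wick} in \eqref{eq:iter}.
For fixed $(\mf m,\mf n)$, the pairs $(\pi,\epsilon)$ that occur correspond bijectively to the elements of $\mcal A_d(\mf m,\mf n)$.
This proves (i).

For (ii), let $Q$ be the matrix with entries $Q_{\mathbf i,\mf m}=\delta_{\mf m}(\mathbf i)$, and let $P=\int g^{\otimes2n}dg$.
Then $G=Q^{T}Q$, and $PQ=Q$ because the columns of $Q$ are invariant tensors.
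Part (i) says that $P=QW_0Q^T$. Hence $GW_0G=Q^TPQ=G$.
Multiplying on both sides by $\Wg^{O(d)}$ gives $\Pi W_0\Pi=\Wg^{O(d)}$.
Finally, $\Pi$ is the identity when $d\ge n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:U}]
Extend the scalar product bilinearly to $\Lambda\otimes\mathbb C$.
Let $X_{pq}$ now be the complexified left-invariant vector field of $E_{pq}$ on $U(d)$, so that
\[
X_{pq}f_{u,v}=f_{u,\psi_p^+\psi_q^-v},\qquad X_{pq}g_{ij}=g_{ip}\delta_{qj},\qquad X_{pq}\overline{g_{ij}}=-\overline{g_{iq}}\,\delta_{pj}.
\]
The operator $\sum_{p,q}E_{pq}E_{qp}$ acts on $\Lambda^h$ as $h(d+1-h)$. Thus \eqref{eq:ibp} is replaced by
\[
h(d+1-h)\int f_{u,v}F\,dg=-\int\sum_{p,q}(X_{qp}f_{u,v})(X_{pq}F)\,dg .
\]
Formula \eqref{eq:cov} still holds for $\psi^-$, and it holds for $\psi^+$ with $\overline{g_{ip}}$ in place of $g_{ip}$. It follows that
\begin{align*}
-\sum_{p,q}(X_{qp}f_{u,v})(X_{pq}g_{ij})&=f_{\psi_i^+u,\psi_j^+v}-g_{ij}f_{u,v},\\
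-\sum_{p,q}(X_{qp}f_{u,v})(X_{pq}\overline{g_{ij}})&=f_{\psi_i^-u,\psi_j^-v}.
\end{align*}
So Lemma \ref{lem:rec} holds with two changes.
The coefficient on the left is $h(d+1-h)+|S\cap[n]|$.
On the right, only $\epsilon=+$ occurs for $s\le n$, and only $\epsilon=-$ for $s>n$.

Start the iteration from $S=[2n]$ and $h=0$.
At every stage $h=|S\setminus[n]|-|S\cap[n]|$, so the coefficient is positive as long as $S\ne\emptyset$.
We arrive at \eqref{eq:iter} with $k=0$, with $C=[n]$, and with the denominators $h_t(d+1-h_t)+c_t$.
The rest of the proof is unchanged.
\end{proof}

\section{Uniform estimates for $d\ge n$}
\label{sec:est}

For either group, put
\[
R(\mu,d)=\frac{d^{2n-\ell(\mu)}\,\Wg(\mu,d)}{\mathrm{Moeb}(\mu)} .
\]

\begin{thm}\label{thm:est}
Let $\mu\vdash n$, let $d\ge n$ be real, and put $x=n^{3/2}/d$. Then
\[
e^{-12x}\le R^O(\mu,d)\le e^{48x+128x^2},\qquad 1\le R^U(\mu,d)\le e^{4300\,x^2}.
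\]
\end{thm}

For small $x$ we recover the fact, conjectured in \cite{CM17} and proved in \cite{N}, that $R\to1$ uniformly in $\mu$ when $n=o(d^{2/3})$.
For $n=o(d)$ we get $\log R=o(n)$ uniformly in $\mu$.
This gives the logarithmic asymptotics in the range left open in \cite{N}.
(For $n-\ell(\mu)$ small, \cite{N} contains bounds that are finer than ours.)
The order $x^2$ cannot be improved for the unitary group, since $R^U((n),d)=\prod_{j<n}(1-j^2/d^2)^{-1}$ by \cite{C}.
We have not optimized the constants.

An \emph{excursion of size $r$} is a path $w=(w_0,\dots,w_{2r})$ with steps $\pm1$, with $w_0=w_{2r}=0$, and with $w_s\ge1$ otherwise.
There are $\Cat_{r-1}$ of them.

\begin{lem}\label{lem:count}
The heights of an ordering in $\mcal A((r))$ form an excursion of size $r$.
Each excursion $w$ comes from exactly $r\prod_{s=1}^{2r-1}w_s$ orderings.
\end{lem}

\begin{proof}
An intermediate height $0$ would disconnect the loop, which gives the first claim.

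Given $w$, we count the pairs of matchings from its up steps to later down steps whose union is a single loop.
Build them from left to right.
At height $h$ the partial graph consists of $h$ paths, each with one free edge of each matching.
A down step other than the last must take its two edges from different paths, which can be done in $h(h-1)$ ways.
The last step is forced.

Pair each down step from $h\ge2$ with an up step to $h$.
This shows that the product of the numbers $h(h-1)$ is $\prod_{s=1}^{2r-1}w_s$.
Finally, each resulting loop can be identified with the given one in $r$ ways that preserve the two matchings and the closers.
\end{proof}

We now define independent right-continuous processes $H_1,\dots,H_{\ell(\mu)}$ on $[0,\infty)$.
Let $w^i$ be a uniform excursion of size $\mu_i$.
The process $H_i$ stays at $0$ until an independent exponential time $\xi_i$ of rate $\alpha\mu_i$.
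It then runs through $w^i_1,w^i_2,\dots$, staying at $w^i_s$ for an independent exponential time of rate $d\,w^i_s$.
It remains at $0$ once it has returned there.

Let $\tau_{i,1}=\xi_i,\ \tau_{i,2},\dots,\tau_{i,2\mu_i}$ be the jump times of $H_i$.
Put $H=\sum_iH_i$, and let $T$ be the sum of $\tau_{i,s}-\xi_i$ over all the upward jumps of all the processes.

\begin{prop}\label{prop:prob}
For real $d>n-1$,
\[
R(\mu,d)=\E\exp\Bigl(\int_0^\infty H(y)\bigl(H(y)-1\bigr)\,dy-\alpha T\Bigr).
\]
\end{prop}

\begin{proof}
Let $q_t$ be the $t$-th denominator in \eqref{eq:both}.
Then $\prod_t q_t^{-1}$ is the integral of $\exp(-\sum_tq_t(y_t-y_{t+1}))$ over $y_1>\dots>y_{2n}>y_{2n+1}=0$.
Attach the time $y_t$ to the point $\pi_t$.
The sum over $\mcal A(\mu)$ becomes an integral over all assignments of positive times in which each closer has a smaller time than its neighbours.
This condition concerns each loop separately.

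Let $H_i(y)$ be the number of closers minus the number of openers of the $i$-th loop whose time is at most $y$.
Then $H=h_t$ on $(y_{t+1},y_t)$, and $\sum_tc_t(y_t-y_{t+1})$ is the sum of the times of the closers.
If $\xi_i$ is the smallest time in the $i$-th loop, the integrand is therefore
\[
\exp\Bigl(\int H(H-1)-\alpha T\Bigr)\ \prod_i\exp\Bigl(-\alpha\mu_i\xi_i-d\int H_i\Bigr).
\]
Describe the times of the $i$-th loop by $\xi_i$, by the gaps $\eta_s$ between consecutive times, and by the excursion $w$ that $H_i$ traces.
Apply Lemma \ref{lem:count} to the reversal of $w$.
The $i$-th factor, together with one factor $\alpha$ from \eqref{eq:both}, becomes the measure
\[
\sum_w\ \alpha\mu_i\,e^{-\alpha\mu_i\xi_i}d\xi_i\prod_{s=1}^{2\mu_i-1}w_s\,e^{-dw_s\eta_s}d\eta_s .
\]
This is $\Cat_{\mu_i-1}\,d^{-(2\mu_i-1)}$ times the law of $H_i$.
\end{proof}

\begin{lem}\label{lem:exc}
For a uniform excursion $w$ of size $r$ and for $\theta\ge0$,
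\[
\E\sum_s\frac1{w_s}\le6\sqrt r,\qquad
\E\sum_s\frac{e^{\theta w_s}-1}{w_s}\le12\,\theta r\,e^{\theta^2r},\qquad
\E\sum_s(e^{\theta w_s}-1)\le24\,\theta r^{3/2}e^{\theta^2r},
\]
where $s$ runs from $1$ to $2r-1$.
\end{lem}

\begin{proof}
Cut an excursion at a visit to the level $a\ge1$, and reverse the first piece.
This gives two first-passage paths from $a$ to $0$, or equivalently one from $2a$ to $0$ of length $2r$.
By the ballot theorem there are $\frac ar\binom{2r}{r+a}$ such paths.
Since $\Cat_{r-1}=\binom{2r}r/(4r-2)$, we get for $a\le r$
\[
\E\,\#\{s:w_s=a\}\le4a\prod_{j=1}^a\Bigl(1-\frac{2j-1}{r+j}\Bigr)\le4a\,e^{-a^2/2r}.
\]
The first bound follows from $\sum_{a\ge1}e^{-a^2/2r}\le\sqrt{\pi r/2}$.

For the other two, use $e^{\theta a}-1\le\theta a\,e^{\theta a}\le\theta a\,e^{\theta^2r+a^2/4r}$.
The sum of a unimodal function is at most its integral plus its maximum.
Hence $\sum_aa\,e^{-a^2/4r}\le3r$ and $\sum_aa^2e^{-a^2/4r}\le6r^{3/2}$, which completes the proof.
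\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:est}]
\emph{Lower bound.}
The process $H_i$ has $\mu_i$ upward jumps.
By Lemma \ref{lem:exc}, it spends a mean time at most $6\sqrt{\mu_i}/d$ away from $0$.
So $\E T\le6x$.
Since $H(H-1)\ge0$, Jensen's inequality gives $R\ge e^{-6\alpha x}$.

\emph{Upper bound.}
Drop the term $-\alpha T$, and condition on the excursions and on the order of the $2n$ jumps.
The waiting times between jumps are then independent exponential variables.
A waiting time during which $H=h$ has rate at least $dh$.
Integrating them out, we find
\begin{equation}\label{eq:phi}
R\le\E\prod_{i,s}\phi\bigl(H(\tau_{i,s})\bigr),\qquad\text{where }\phi(0)=1,\quad\phi(h)=\frac d{d-h+1}\ \ (h\ge1).
\end{equation}
After $t$ jumps we have $H\le\min(t,2n-t)$.
Hence $R\le(n^n/n!)^2\le e^{2n}$, which is at most $e^{8x^2}$ when $d\le2n$.

Suppose now that $d\ge2n$. Then $\phi(h)\le e^{2h/d}$ for $h\le n$.
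Put $\theta=4n/d$, and apply the arithmetic-geometric mean inequality to the $2n$ factors in \eqref{eq:phi}.
We have $H(\tau_{i,s})=w^i_s+\sum_{j\ne i}H_j(\tau_{i,s})$, and the processes are independent. Therefore
\begin{equation}\label{eq:split}
R\le\frac1{2n}\sum_{i,s}\E\,e^{\theta H(\tau_{i,s})}
\le\Bigl(\frac1{2n}\sum_{i,s}\E\,e^{\theta w^i_s}\Bigr)\prod_j\sup_y\E\,e^{\theta H_j(y)} .
\end{equation}
We use below that $1+ae^b\le e^{a+b}$ for $a,b\ge0$.
By Lemma \ref{lem:exc}, the first factor in \eqref{eq:split} is at most
\[
1+12\,\theta\sqrt n\,e^{\theta^2n}\le e^{48x+16x^2}.
\]
The process $H_j$ is shifted by the independent time $\xi_j$, whose density is at most $\alpha\mu_j$. So
\[
\E\,e^{\theta H_j(y)}-1\le\alpha\mu_j\,\E\int_0^\infty(e^{\theta H_j}-1)
=\frac{\alpha\mu_j}d\,\E\sum_s\frac{e^{\theta w^j_s}-1}{w^j_s}
\le\frac{12\alpha\theta\mu_j^2}d\,e^{\theta^2\mu_j}.
\]
The product over $j$ is thus at most $\exp(12\alpha\theta n^2/d+\theta^2n)=e^{(48\alpha+16)x^2}$.
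Altogether, for every $d\ge n$,
\begin{equation}\label{eq:up}
R\le\exp\bigl(48x+(48\alpha+32)x^2\bigr).
\end{equation}
This settles the orthogonal case.

\emph{Unitary case.}
By \cite{MN,CM17}, $R^U$ is a power series in $d^{-2}$ with nonnegative coefficients and constant term $1$.
It converges for $d>n-1$, in view of the position of the poles.
So $R^U\ge1$, and $(R^U-1)/x^2$ is nondecreasing in $x$.
At $x=1/50$, \eqref{eq:up} gives $R^U\le e$.
Hence $R^U\le1+4300\,x^2$ for $x\le1/50$.
For $x\ge1/50$, the exponent in \eqref{eq:up} is at most $2480\,x^2$.
\end{proof}

\section{The full cycle}
\label{sec:cycle}

Let $n\ge2$, $m=\lfloor n/2\rfloor-1$ and $u_n(d)=(-1)^{n-1}\Wg^O((n),d)$.
Write $[y]_r=y(y+2)\cdots(y+2r-2)$, with $[y]_0=1$ and $[y]_{-1}=1/(y-2)$.
It is shown in \cite[Section 6]{CM09} that
\begin{equation}\label{eq:P}
P_n(d)=u_n(d)\,[d]_n\,[d+1]_m\prod_{i=1}^{n-1}(d-i)
\end{equation}
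is a polynomial of degree $m$.
It is conjectured there that its coefficients are nonnegative integers.
The function $u_n$ is closely related to inverse moments at the hard edge of the Laguerre ensembles, for which explicit formulas are given by Maltsev and Simm \cite{MS}.
The expansion below is chosen to make positivity visible.

\begin{thm}\label{thm:cycle}
For $n\ge2$,
\begin{equation}\label{eq:Pn}
P_n(d)=\sum_{k=0}^mC_{n,k}\prod_{i=n-k}^{n-1}(d+2i)\prod_{i=k+1}^m(d+2i-1),
\end{equation}
where
\[
C_{n,k}=\frac{(2n-4k-1)(n-2k)(n-2k-1)\,(n+2k-2)!\,(3n-2k-3)!}{2^k\,k!\;n!\;(2n-1)!\;(2n-2k-1)!!}>0 .
\]
All $m+1$ coefficients of $P_n$ are positive integers. In particular, the conjecture of \cite{CM09} holds.
\end{thm}

By \eqref{eq:both} and Lemma \ref{lem:count}, $u_n$ is a sum over the $\Cat_{n-1}$ excursions of size $n$:
\begin{equation}\label{eq:exc}
u_n(d)=\sum_w\ \prod_{t=1}^{2n-1}\frac{w_t}{t+w_t(d-w_t)} .
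\end{equation}

\begin{lem}\label{lem:res}
Let $0\le l\le m$ and $j=n-1-l$. The residue of $u_n$ at $d=-2j$ is $\dfrac{(-1)^l}{l!\,(2n-1-l)!}$.
\end{lem}

\begin{proof}
We have $j\ge n/2$.
So for $t\le2n-1$ and $h\ge1$, the value $t-h(2j+h)$ of a denominator at $d=-2j$ vanishes only when $(t,h)=(2j+1,1)$.

For $t=2j+h+2c\le2n-1$, consider the initial segments of excursions that end at height $h\geq1$ at time $t$.
Sum the products of the first $t$ factors of \eqref{eq:exc} over these segments, and let $A(c,h)$ be the residue of the sum at $-2j$.
The residue we want is $A(l,1)$.

The number $A(0,1)$ is the residue of $u_{j+1}$.
In Theorem \ref{thm:CM} only $\lambda=(j+1)$ contributes to it, and $f^{2\lambda}=\omega^\lambda_\mu=1$ for this $\lambda$.
This gives $A(0,1)=1/(2j+1)!$.
For $(c,h)\ne(0,1)$, removing the last step gives
\[
A(c,h)=\frac{h}{2c-(h-1)(2j+h)}\bigl(A(c,h-1)+A(c-1,h+1)\bigr),
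\]
where $A(c,0)=A(-1,h)=0$. The solution is
\[
A(c,h)=\frac{(-1)^{c+h-1}\,h}{c!\,(2j+h+c)!},
\]
as one checks from the identity $(h-1)(2j+h+c)-(h+1)c=(h-1)(2j+h)-2c$.
Finally, $2j+1+l=2n-1-l$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cycle}]
The $m+1$ products in \eqref{eq:Pn} have degree $m$.
Their values at the points $d=-2(n-1-l)$, $0\le l\le m$, form a triangular matrix with nonzero diagonal.
So they are a basis of the polynomials of degree at most $m$, and there are unique constants $C_0,\dots,C_m$ such that
\begin{equation}\label{eq:basis}
u_n(d)\prod_{i=1}^{n-1}(d-i)=\sum_{r=0}^m\frac{C_r}{[d]_{n-r}\,[d+1]_r}.
\end{equation}
We must show that $C_k=C_{n,k}$.

Multiply \eqref{eq:basis} by $[d]_{n-k-1}[d+1]_{k-1}$, and sum the residues at the even integers.
On the right, a term with $r>k$ has no such pole.
A term with $r<k$ has only such poles and is $O(d^{-2})$, so it contributes zero.
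The term $r=k$ is $C_k/((d+2n-2k-2)(d+2k-1))$, and it contributes $-C_k/(2n-4k-1)$.

On the left, the even poles are $d=-2j$ with $j=n-1-l$ and $0\le l\le k$. At such a point,
\begin{gather*}
\prod_{i=1}^{n-1}(d-i)=(-1)^{n-1}\frac{(2j+n-1)!}{(2j)!},\qquad
[d]_{n-k-1}=\frac{(-2)^{n-k-1}j!}{(k-l)!},\\
[d+1]_{k-1}=\frac{(-1)^{k-1}(2j-1)!!}{(2j-2k+1)!!}.
\end{gather*}
With Lemma \ref{lem:res}, we obtain
\begin{align}
\frac{C_k}{2n-4k-1}&=\sum_{l=0}^k\frac{(-1)^l\,2^{l-k}\,(3n-3-2l)!}{l!\,(k-l)!\,(2n-1-l)!\,(2n-2k-2l-1)!!}\notag\\
&=\frac{(3n-3)!}{2^kk!\,(2n-1)!\,(2n-2k-1)!!}\ {}_3F_2(-k,a,b;p,q;1),\label{eq:F}
\end{align}
where $a=1-2n$, $b=k-n+\frac12$, $p=\frac{3-3n}2$ and $q=\frac{4-3n}2$.
For $k=0$ this gives $C_0=C_{n,0}$.

Let $k\ge1$, and write $(y)_l$ for the rising factorial.
The Pfaff--Saalsch\"utz theorem states that
\[
{}_3F_2(-k,a,b';p,q;1)=\frac{(p-a)_k(q-a)_k}{(p)_k(q)_k}\qquad\text{if }p+q=a+b'-k+1 .
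\]
In our case $p+q=a+b-k+2$.
The identity $(b)_l=(b+1)_l-l\,(b+1)_{l-1}$ splits our series as
\[
{}_3F_2(-k,a,b+1;p,q;1)+\frac{ka}{pq}\,{}_3F_2(1-k,a+1,b+1;p+1,q+1;1),
\]
and the theorem applies to both parts.
Since $p-a=\frac{n+1}2$ and $q-a=\frac{n+2}2$, the total is
\begin{multline*}
\frac{(p-a)_{k-1}(q-a)_{k-1}}{(p)_k(q)_k}\Bigl(\frac{(n+2k-1)(n+2k)}4+k(1-2n)\Bigr)\\
=\frac{(n+2k-2)!\,(3n-2k-3)!}{n!\,(3n-3)!}\,(n-2k)(n-2k-1).
\end{multline*}
Substituting in \eqref{eq:F} gives $C_k=C_{n,k}$.
This number is positive because $2k\le n-2$.
By \eqref{eq:Pn}, all coefficients of $P_n$ are positive.

It remains to prove that they are integers.
The matrix $d^{-n}G$ is the identity plus a matrix with entries in $d^{-1}\mathbb Z[d^{-1}]$.
Its inverse therefore has entries in $\mathbb Z[[d^{-1}]]$, and so $u_n\in\mathbb Z[[d^{-1}]]$.
The other factors in \eqref{eq:P} belong to $\mathbb Z[d]$.
Hence the polynomial $P_n$ belongs to $\mathbb Z[d]$.
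\end{proof}

\section{Table of coefficients}
\label{sec:table}

Here are the numbers $C_{n,k}$ for $n\le8$.
Inserted in \eqref{eq:Pn}, they reproduce the polynomials listed in \cite{CM09}.
For instance, $P_4(d)=\frac{24}5(d+1)+\frac15(d+6)=5d+6$.
\[
\begin{array}{c|cccc}
n&k=0&k=1&k=2&k=3\\\hline
2&1\\
3&2\\
4&24/5&1/5\\
5&88/7&10/7\\
6&104/3&104/15&2/5\\
7&1088/11&320/11&4\\
8&41344/143&10336/91&272/11&11/7
\end{array}
\]

\end{document}
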